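# Lefschetz fibrations on nonorientable 4-manifolds: genus one, three singular fibers, and the closed case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Ozbagci proved that every nonorientable 4-dimensional 2-handlebody admits a Lefschetz fibration over the disk. We show that the fibration can be chosen with fiber of genus one, with at most three singular fibers, and with every vanishing cycle enclosing at most three holes. All three bounds are optimal. The same proof gives planar achiral Lefschetz fibrations on all orientable 2-handlebodies. We also prove that every closed nonorientable 4-manifold, after surgery on at most one circle, is a union of two Lefschetz fibrations inducing the same open book. In contrast with the orientable case, this surgery cannot always be omitted.

## 1. Introduction

All manifolds are smooth and compact. A *2-handlebody* is a connected 4-manifold built from handles of index at most two.

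As in [MO, Definition 2.1], the critical points of a Lefschetz fibration have the local model $(z_1,z_2)\mapsto z_1z_2$, with no orientation condition, and a fiber may contain several of them. On orientable manifolds such fibrations are usually called achiral.

We use the standard handle description ([GS, §8.2], [MO, §2]). A manifold has a Lefschetz fibration over $D^2$ with fiber $F$ and at most $n$ singular fibers exactly when it is obtained from $F\times D^2$ by attaching 2-handles along $n$ families of curves, the vanishing cycles. Each family consists of disjoint two-sided simple closed curves in its own fiber over $\partial D^2$, and each framing is $\pm1$ relative to the fiber.

### Previous results

Harer [Ha] proved that every orientable 2-handlebody admits a Lefschetz fibration over $D^2$. Etnyre and Fuller [EF, §2] observed that its genus can be bounded by a bridge number of the attaching link. Miller and Ozbagci [MO, Theorem 1.1] proved the nonorientable analogue of Harer's theorem. Their construction adds a torus summand to the fiber, and new singular fibers, for each crossing of the attaching link.

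Ghanwat, Pandit and Selvakumar [GPS] showed that every closed nonorientable 3-manifold has a genus one open book whose monodromy is a product of Dehn twists. This gives a genus one fibration on some 4-manifold with the given boundary, but not on a prescribed one. To my knowledge, no genus bound independent of the 2-handlebody was known, in either the orientable or the nonorientable case.

Say that a closed 4-manifold *splits* if it is a union $W_+\cup_\partial W_-$ of two Lefschetz fibrations over $D^2$, with bounded fibers, that induce the same open book on the common boundary. Etnyre and Fuller [EF, §5] proved that every closed orientable 4-manifold splits. They deduced that it admits a Lefschetz fibration over $S^2$ after surgery on a circle. Their proof uses contact geometry, and the lack of a nonorientable substitute is noted in [MO, Remark 4.9]. Baykur and Morgan [BM] proved that closed nonorientable 4-manifolds admit *broken* Lefschetz fibrations, and that some admit no Lefschetz fibration; see also [Hy].

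### New results

A *hole* in a surface is a removed open disk.

**Theorem A.** *Let $W$ be a 2-handlebody. Put $S=\mathbb{RP}^2$ if $W$ is nonorientable and $S=S^2$ otherwise. Then $W$ admits a Lefschetz fibration over $D^2$ such that:*

1. *the fiber $F$ is $S$ with holes;*
2. *there are at most three singular fibers;*
3. *every vanishing cycle bounds a disk in $S$ containing at most three holes, and is nonzero in $H_1(F;\mathbb Z/2)$.*

*These bounds are optimal. For each $S$ there is a $W$ that has no Lefschetz fibration over $D^2$ with fewer than three singular fibers, whatever the fiber. The same $W$ has no fibration satisfying (1) in which every vanishing cycle bounds a disk with at most two holes.*

A small perturbation puts the critical points in distinct fibers and preserves (1) and (3).

Every closed connected nonorientable 3-manifold bounds a 2-handlebody [MO, proof of Corollary 1.2]. So Theorem A also strengthens the result of [GPS]. Here a multitwist is a product of powers of Dehn twists about disjoint curves.

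**Corollary.** *Every closed connected nonorientable 3-manifold has a genus one open book whose monodromy is a product of three multitwists.*

The second theorem treats closed manifolds.

**Theorem B.** *Let $X$ be a closed connected nonorientable 4-manifold.*

1. *After surgery on at most one circle, $X$ splits. After surgery on at most two disjoint circles, it admits a Lefschetz fibration over $S^2$ with a section.*
2. *If $X$ itself splits, then $w_3(X)=0$. In particular, $\mathbb{RP}^2\times\mathbb{RP}^2$ does not split.*

Thus the literal analogue of the Etnyre–Fuller splitting theorem is false, and one surgery always repairs it. I do not determine exactly which $X$ split, or whether one circle suffices in the second assertion of (1).

Three ideas are borrowed. Correcting framings by stabilization is due to Harer. Putting an attaching link on a Heegaard surface is familiar from trisections [GK]. Matching open books by means of plane fields follows [EF].

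## 2. Links in a thickened 3-manifold

Let $Y$ be a 3-manifold with boundary and $L$ a framed link in its interior. Write $W(Y,L)$ for $Y\times[0,1]$ with 2-handles attached along $L\times\{1\}$. We write $\nu$ for an open tubular neighborhood.

**Lemma 2.1.** *Let $Y'$ be obtained from $Y$ by attaching a 2-handle along $a\subset\partial Y$. Then $W(Y',L)\cong W(Y,L\cup a)$, where $a$ is pushed slightly into $Y$ and has the framing given by $\partial Y$.*

*Proof.* The product of the 3-dimensional handle with $[0,1]$ is a 4-dimensional 2-handle attached along $a\times\{1/2\}$ with this framing. Slide its attaching circle along $a\times[1/2,1]$ into $Y\times\{1\}$. ∎

A *bridge disk* is an embedded disk $E\subset Y$, transverse to $L$, whose boundary consists of the arc $\sigma=E\cap\partial Y$ and a properly embedded arc $\tau$ disjoint from $L$. Let $E_0$ be $E$ with a thin collar of $\sigma$ removed.

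Recall that a dotted circle in a Kirby diagram denotes the removal of a pushed-in spanning disk, which is equivalent to adding a 1-handle [GS, §5.4].

**Lemma 2.2.** *The manifold $W(Y\setminus\nu\tau,L)$ is described by the link $L\subset Y\times\{1\}$ together with the dotted circle $\partial E_0$, spanned by $E_0$.*

*Proof.* The manifold $(Y\setminus\nu\tau)\times[0,1]$ is the exterior of the disk $\tau\times[0,1]$. The ball $E\times[0,1]$ shows that this disk is a pushed-in copy of
$$(E\times\{0,1\})\cup(\sigma\times[0,1]).$$
The latter disk shrinks within itself to $E_0\times\{1\}$, and its boundary does not cross $L\times\{1\}$ while it shrinks. ∎

**Lemma 2.3.** *Let $L'$ be obtained from $L$ by a full twist, in either direction, of the framed strands passing through $E$. Let $\mu$ be a small meridian of $\tau$. For one of the framings $\pm1$ on $\mu$,*
$$W(Y,L)\cong W(Y\setminus\nu\tau,\ L'\cup\mu).$$

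*Proof.* By Lemma 2.2, $\mu$ is a $\pm1$-framed meridian of a dotted circle. Slide all strands of $L'$ that pass through $E_0$ over $\mu$, and cancel $\mu$ with the dotted circle. This gives the strands a full twist whose direction is determined by the framing of $\mu$ [GS, §5.4]. Choose the framing so that the result is $L$. The move takes place near $E_0$, so the orientability of $Y$ plays no role. ∎

With two strands, Lemma 2.3 realizes a crossing change. With one strand, it changes a framing by $\pm1$.

## 3. Construction of the fibration in Theorem A

Put $J=[-1,1]$. For a nonempty finite union $T$ of disjoint properly embedded arcs in $S\times J$, put $Y_T=(S\times J)\setminus\nu T$. A *presentation* of $W$ is a pair $(T,L)$ with $W\cong W(Y_T,L)$.

Presentations exist. We may assume that $W$ has one 0-handle and, after 1-handle slides, at most one nonorientable 1-handle. The union of the 0- and 1-handles is then the product of $D^2$ with $S$ with holes. This is $Y_T\times[0,1]$ for a union $T$ of vertical arcs. The complement of $Y_T\times\{1\}$ in its boundary is a neighborhood of a graph. By general position, the attaching link of the 2-handles can therefore be isotoped into $Y_T\times\{1\}$.

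We improve the presentation in four steps.

### Step 1. Make $L$ an unlink in $S\times J$

Every component of $L$ is framed, hence is an orientation-preserving loop. Every orientation-preserving loop in $S\times J$ is null-homotopic. So, ignoring $T$, finitely many crossing changes and isotopies turn $L$ into an unlink.

The first crossing change is a full twist along a disk $E_0$ that meets $L$ twice. We may shrink $E_0$ to a thin neighborhood of an arc joining these two points, and so assume that it misses $T$. Extend $E_0$ to a bridge disk by a thin strip that runs to $S\times\{1\}$ and misses $T\cup L$.

Lemma 2.3 gives a presentation $(T\cup\tau,L'\cup\mu)$. As a link in $S\times J$, the new link is the result $L'$ of the crossing change together with a split unknot. It needs one fewer crossing change. By induction, we may assume that the components of $L$ bound disjoint disks in $S\times J$, transverse to $T$.

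### Step 2. Make all framings $\pm1$, with each disk meeting $T$ in one, two or three points

Let $D$ be one of these disks. Orient a ball around $D$, and let $n$ be the framing of $\partial D$ relative to $D$. Let $\kappa\subset D\setminus T$ be a properly embedded arc, and write $n=n'+n''$ with $n',n''$ integers. We describe a move that cuts $D$ along $\kappa$.

Take a thin ball around $\kappa$ that misses $T$ and the other disks. Choose coordinates on it in which
$$D=\{z=0,\ |y|\le1\},\qquad \kappa=D\cap\{x=0\}.$$
Delete the strip $|x|<1$ from $D$. This leaves two disks $D'$ and $D''$. Give their boundaries the framings $n'$ and $n''$.

The disk $E_0=\{y=0,\ x^2+z^2\le4\}$ meets each of $\partial D'$ and $\partial D''$ once. Its boundary meets each of $D'$ and $D''$ once. Extend $E_0$ to a bridge disk by a thin strip from $(0,0,2)$ to $S\times\{1\}$ that misses $T$ and all the spanning disks. Add the resulting arc $\tau$ to $T$, and replace $\partial D$ by $\partial D'\cup\partial D''$.

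The result is again a presentation of $W$. To see this, use Lemma 2.2 to replace $\tau$ by a dotted circle. Slide $\partial D'$ over $\partial D''$ along the deleted strip, and cancel $\partial D''$ with the dotted circle. This recovers $\partial D$. Its framing is $n'+n''$, because $D'$ and $D''$ are disjoint.

Now suppose that $D$ meets $T$ in $m$ points. Choose $N\ge\max(m,|n|,2)$ with $N\equiv n\pmod2$, and write $n$ as a sum of $N$ terms equal to $\pm1$. Cut $D$ along $N-1$ parallel arcs into $N$ disks, each containing at most one of the $m$ points, and use these terms as their framings. Each new disk meets one or two of the new arcs, so it meets the enlarged $T$ in one, two or three points. Do this for every disk obtained in Step 1.

### Step 3. Put all attaching curves on three levels

By an ambient isotopy, move the disjoint spanning disks into $S\times\{0\}$. Perturb $T$ away from the disks so that it is transverse to this level and the height function on $T$ is Morse. Insert a small zigzag, if necessary, so that $T$ has a local maximum.

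Choose $0<h<1$ so that all critical levels lie in $(-h,h)$. Pull every local maximum up to level $h$ along an ascending path. Pull every local minimum down to level $-h$ along a descending path. The paths can be chosen disjoint from one another, from the rest of $T$, and from the spanning disks. So this creates no critical points and no new intersections with the disks.

Let $G=Y_T\cap(S\times\{0\})$, which is $S$ with holes. Away from the levels $\pm h$ the arcs are monotone, so we can straighten them by a level-preserving diffeomorphism that fixes $S\times\{0\}$. Then $T$ consists of vertical segments through the holes of $G$, with some pairs joined above by caps and some pairs joined below by cups.

The caps project to disjoint arcs, each joining two holes. Let $\mathcal A_+$ consist of the boundaries of thin disjoint disks in $S$ around these arcs. Each of these disks contains exactly two holes. Define $\mathcal A_-$ from the cups in the same way.

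The curves of $\mathcal A_+$ bound disjoint domes in $Y_T$ lying over their caps, and similarly for $\mathcal A_-$ below. The manifold $Y_T$ is a regular neighborhood of the union of $G$ and these domes. Thus $Y_T$ is $G\times J$ with 2-handles attached along $\mathcal A_-\times\{-1\}$ and $\mathcal A_+\times\{1\}$. Lemma 2.1 gives
$$W\cong W\Big(G\times J,\ \big(\mathcal A_-\times\{-\tfrac12\}\big)\cup\big(L\times\{0\}\big)\cup\big(\mathcal A_+\times\{\tfrac12\}\big)\Big).$$
The curves in each level are disjoint. Relative to $G$, the framings are $\pm1$ on $L$ and $0$ on $\mathcal A_\pm$. Each curve has a chosen disk in $S$, containing one, two or three holes.

### Step 4. Correct the remaining framings

We use the following move. Let $c$ be one of the curves and $p$ a hole. Suppose that an arc in $G$ joins $c$ to the boundary of $p$, and that its interior misses all curves in the level of $c$.

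Push a finger of $c$ along this arc, within its level, until the tip lies in a collar of the boundary of $p$ that meets no other curve of any level. Choose a point $r$ in this collar just behind the tip. A short arc $\rho$ from $r$ to the boundary of $p$ crosses $c$ once and crosses no other curve.

Apply Lemma 2.3 to the bridge disk $\rho\times J$. This makes $r$ a new hole and changes the framing of $c$ by $\pm1$. It also adds a small $\pm1$-framed circle around $r$, which we place in the middle level. Since $\rho$ crosses only $c$:

> The hole $r$ lies in the disk of $c$ exactly when $p$ does not. It lies in the disk of any other old curve exactly when $p$ does.

The disks in Step 3 do not cover $S$, since those of $L$ are disjoint and the others are arbitrarily thin. For each $a\in\mathcal A_-\cup\mathcal A_+$, make a new hole $p_a$ outside all these disks. Add a small $0$-framed circle $c_a$ around it in the middle level. By Lemma 2.1 this does not change $W$, because filling the hole in $G\times J$ is a 2-handle attachment.

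Now treat the curves $a$ one at a time.

* Apply the move to $(a,p_a)$. The required arc exists because the disks in the level of $a$ are disjoint and do not contain $p_a$. Afterwards $a$ has framing $\pm1$ and encloses three holes, and $c_a$ encloses two.
* Apply the move to $(c_a,p_a)$, using an arc inside the disk of $c_a$. The only middle-level curve inside that disk is the small circle just added, so this arc exists. Afterwards $c_a$ has framing $\pm1$ and still encloses two holes.

No other old curve gains a hole, and each small circle encloses one hole.

Let $F$ be the final surface. We have expressed $W$ as $F\times(J\times[0,1])\cong F\times D^2$ with $\pm1$-framed 2-handles attached along three families of disjoint curves in three fibers. This proves (1) and (2).

Every vanishing cycle encloses between one and three holes. The surface $F$ has at least five holes, since $\mathcal A_+\ne\emptyset$. The only relation among the boundary components in $H_1(F;\mathbb Z/2)$ is that their total sum vanishes. This proves (3). ∎

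## 4. Optimality in Theorem A

A Lefschetz fibration over $D^2$ with orientable fiber has orientable total space. So the genus in (1) cannot be lowered.

For the other two bounds, take a 2-handlebody $W$ realizing the presentation
$$\langle x,y\mid x^3,\ y^6,\ [x,y]\rangle\cong\mathbb Z/3\oplus\mathbb Z/6.$$
Every relator has even exponent sum in $y$, so the 1-handle for $y$ may be chosen orientable or nonorientable.

Suppose that $W$ has a fibration with fiber $F$ and at most two singular fibers. Then $\pi_1(W)$ is the quotient of $\pi_1(F)$ by two families of disjoint two-sided curves. Attach 3-dimensional 2-handles to $F\times J$ along one family on each side. The resulting 3-manifold has fundamental group $\pi_1(W)$. This is impossible, because finite abelian subgroups of 3-manifold groups are cyclic (Epstein; see [He, Theorem 9.13]).

Suppose instead that the fiber is $S$ with holes and that every vanishing cycle encloses at most two holes. Use coefficients in $\Lambda=\mathbb Z[1/2]$. The module $H_1(F;\Lambda)$ is generated by the boundary classes $x_i$, together with a crosscap class if $S=\mathbb{RP}^2$, subject to one relation.

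The vanishing cycles add relations of the forms $x_i=0$ and $x_i=\pm x_j$. These added relations alone define a free $\Lambda$-module. Hence $H_1(W;\Lambda)$ is a free module modulo one element, and its torsion is cyclic. But $H_1(W;\Lambda)\cong(\mathbb Z/3)^2$. This contradiction completes the proof of Theorem A. ∎

## 5. Controlling the boundary open book

A *pair* $(V,\mathcal O)$ is a connected 4-manifold with an open book on its connected boundary. It is *Lefschetz* if $\mathcal O$ is induced by a Lefschetz fibration $V\to D^2$. A *closed braid* is a link that is disjoint from the binding and transverse to the pages. Its *degree* is the number of points in which it meets a page.

We consider four operations on pairs.

* **(O1)** Attach a 1-handle at two points of the binding. This adds a band, twisted or not, to every page.
* **(O2)** Attach a 2-handle along a two-sided simple closed curve in a page, with framing $\pm1$ relative to the page. The boundary is cut along that page and reglued by a Dehn twist.
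* **(O3)** Attach a 2-handle along a framed closed braid of degree one. This makes a hole in every page, and the belt circle becomes a new binding component.
* **(O4)** Attach an orientable round 1-handle $R$ along a closed braid of degree two. Then surger its core circle, with either framing.

In (O4), $R\cong S^1\times D^3$ is a $(D^1\times D^2)$-bundle over $S^1$. Each of its fibers is attached along $\partial D^1\times D^2$ to the corresponding page. This adds a tube to every page. The surgery does not affect the boundary.

An *elementary stabilization* is (O1) followed by (O2) along a curve that crosses the new band once. The two handles cancel, so $V$ is unchanged. The open book changes by plumbing a positive or negative Hopf band, and every such plumbing arises in this way. These standard facts concern only a neighborhood of the plumbing arc, so they hold without orientability. In particular, plumbing on the common boundary of two 4-manifolds is a stabilization of both.

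A *stabilization* is a finite sequence of elementary ones. A pair is *stably Lefschetz* if some stabilization of it is Lefschetz.

By general position, the handles of a stabilization can be made disjoint from the attaching region of a given operation. For (O1) we separate the feet of the bands. For (O2) we use different pages. For (O3) and (O4) we move the stabilizing curves off the finitely many points of the braid in their pages. Handles with disjoint attaching regions can be attached in either order. Therefore:

> **(C)** Applying one of (O1)–(O4) after a stabilization gives a stabilization of the pair obtained by applying that operation directly.

The main result of this section is the following.

**Proposition 5.1.** *The operations (O1)–(O4) take stably Lefschetz pairs to stably Lefschetz pairs.*

We will reduce this to two orientable models, where the following theorem applies.

**Theorem (Giroux–Goodman [GG, Theorem 1]).** *Two open books on a closed oriented 3-manifold have isotopic stabilizations if and only if their associated oriented plane fields are homologous.*

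**Lemma 5.2.** *If $Q$ is $D^4$ or $S^2\times D^2$, then every pair $(Q,\mathcal O)$ is stably Lefschetz.*

*Proof.* Orient $Q$. Stabilizations of Lefschetz pairs are Lefschetz. So it suffices to realize every homology class of plane fields on $\partial Q$ by a Lefschetz fibration on $Q$. On $S^3$ there is only one class.

Since $H^2(S^2\times S^1)\cong\mathbb Z$ has no 2-torsion, a homology class of plane fields on $S^2\times S^1$ is determined by its Euler number, which is even.

For $k\ge1$, take as fiber a disk with $2k-1$ holes. Take the $2k$ boundary-parallel curves as vanishing cycles, $k$ with framing $+1$ and $k$ with framing $-1$. Cancelling the inner curves against the 1-handles leaves an unknot whose framing is the sum of the $2k$ signs. The total space is therefore $S^2\times D^2$.

Orient all the curves counterclockwise. The group $H_2$ is generated by the outer handle minus the sum of the inner handles. The Euler class is represented by the cochain that assigns to each handle the rotation number of its curve [EF, §4, formula (1)]. In the planar trivialization each rotation number is $1$. So the Euler number is $1-(2k-1)=2-2k$.

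Reflecting both factors of $S^2\times D^2$ preserves the orientation and changes the sign of the Euler number. Hence every even integer occurs. ∎

**Lemma 5.3.** *Let $(V,\mathcal O)$ be Lefschetz, and let $\beta$ be a closed braid whose components $\beta_1,\dots,\beta_m$ are orientation-preserving loops. After a stabilization and an isotopy through closed braids, $V$ is $F\times D^2$ with 2-handles attached along vanishing cycles disjoint from $\beta$, and there are disjoint annuli $P_1,\dots,P_m\subset F$ such that:*

1. *$F$ is obtained from $P=\bigcup P_j$ by attaching bands;*
2. *$\beta_j$ lies in $P_j\times S^1$ and is isotopic, in $\partial(P_j\times D^2)\cong S^1\times S^2$, to $S^1\times\{\mathrm{pt}\}$.*

*Proof.* Let $F_0$ be the original fiber and $k$ the degree of $\beta$. Choose an interval $I\subset S^1$ over whose interior all the vanishing cycles lie. The part of the mapping torus over $I$ is a product, with a trivialization that is standard near $\partial F_0$. So we may isotope $\beta$ until, over $I$, its strands are stationary in a collar of $\partial F_0$ that misses the vanishing cycles. Over the rest of $S^1$, it is a motion of $k$ points in $F_0$.

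*Decomposing the motion.* Choose $k+1$ small disjoint half-disks in this collar, along an interval of $\partial F_0$. Call them *stations*, and let the points start in $k$ different stations. A *hop* moves one point to an empty station along an embedded arc that otherwise avoids the stations. The other points rest in their stations during a hop.

Every braid is a product of hops. Indeed, write $F_0$ as a disk containing the stations, with bands attached. In a generic motion the points cross the cocores of the bands one at a time. So the braid group is generated by the standard half twists in the disk and by loops taking one point once over one band. Up to inversion, these are products of three hops and of two hops respectively, using the spare station.

By inserting a hop and its reverse, assume that every component of $\beta$ makes a hop. Then replace each station by smaller disjoint stations inside it, one for each stay of a strand there. Now each component runs cyclically through a list of distinct stations, and different components use different stations.

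*Replacing a hop by a band.* Consider a hop along an arc $\alpha$, from $x$ in a station $U$ to $y$ in a station $U'$. Attach a new band $b$ joining $U\cap\partial F_0$ to $U'\cap\partial F_0$. Let $\alpha'$ be an arc from $x$ to $y$ in $U\cup b\cup U'$ such that $\ell=\alpha(\alpha')^{-1}$ is a simple closed curve. Here paths are composed from left to right. Choose the twisting of $b$ so that $\ell$ is two-sided.

Let $\delta$ be a parallel copy of $\ell$, in a page just before the hop. It misses $\beta$ and crosses $b$ once. Stabilize using $b$ and $\delta$. The boundary is reglued at this page by a Dehn twist $t$, supported in a thin annulus around $\delta$ that misses the strands.

Let $\rho$ be a short arc in $U$ that starts at $x$ and crosses this annulus once. Choose the sign of the stabilization so that $t(\rho)\simeq\ell\rho$ relative to endpoints.

Push the strand at $x$ along $\rho$ near the regluing page. It now follows $\rho$ before that page. After that page it follows
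$$t(\rho)^{-1}\alpha\ \simeq\ \rho^{-1}\ell^{-1}\alpha\ \simeq\ \rho^{-1}\alpha'.$$
These homotopies take place near $\ell$, away from the resting strands, so they are isotopies through closed braids. The new motion stays in $U\cup b\cup U'$ and crosses $b$ once. It misses the attaching circle $\delta$.

*The annuli.* Do this for every hop, and let $F$ be the resulting fiber. Let $P_j$ be the union of the stations and new bands used by $\beta_j$. It is an annulus or a Möbius band. Its core is homotopic in $V$ to the orientation-preserving loop $\beta_j$, so it is an annulus.

The closure of $F\setminus P$ is $F_0$ with some half-disks removed. It is connected and contains arcs of $\partial F$. Hence $F$ has a handle decomposition relative to $P$ with only 1-handles, which proves (1).

Let $e$ be the cocore of one of the new bands in $P_j$. The knot $\beta_j$ meets the sphere $\partial(e\times D^2)$ transversely in one point. The light bulb trick gives (2). ∎

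*Proof of Proposition 5.1.* By (C), we may assume that the initial pair is Lefschetz. Operations (O1) and (O2) then give Lefschetz pairs.

For (O3) and (O4), the components of the attaching braid are orientation-preserving, because the attached handle is orientable. By (C) again, we may assume the conclusion of Lemma 5.3.

Perform the operation first on $P\times D^2$, and call the resulting pair $(Q,\mathcal O_Q)$. By Lemma 5.3(2), each $P_j\times D^2$ is the product of an interval with the solid torus along which it meets the handle. Adding it does not change the diffeomorphism type of the handle. Thus $Q\cong D^4$ for (O3). For (O4), $Q$ is $S^1\times D^3$ surgered along its core, which is $D^2\times S^2$.

By Lemma 5.2, $(Q,\mathcal O_Q)$ is stably Lefschetz. The pair we want is obtained from it by attaching the bands of Lemma 5.3(1) and then the 2-handles along the vanishing cycles. These are operations (O1) and (O2), which we have already treated. ∎

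## 6. Proof of Theorem B

### Consequences of a splitting

We first recall the gluing construction of [EF, §5]. Suppose that a closed connected manifold $X$ splits as $W_+\cup W_-$. Plumbing along arcs that join different binding components, we may assume that the binding $B$ is connected.

Remove a collar of the boundary from every fiber of $W_+$ and $W_-$. Together the removed pieces form a tubular neighborhood $B\times D^3$ of $B$. On the complement, the two fibrations glue to a Lefschetz fibration
$$g:X\setminus\nu B\to S^2,$$
which is the projection on the boundary $B\times S^2$. Gluing in $D^2\times S^2$ is a surgery on $B$. It extends $g$ to a Lefschetz fibration with closed fibers and the section $\{0\}\times S^2$.

So the second assertion of (1) follows from the first. The two surgery circles can be taken disjoint in the original manifold by general position.

To prove (2), let $C$ be the finite set of critical points of $g$. Away from $\nu B\cup C$ we have
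$$TX\cong\ker dg\oplus g^*TS^2.$$
The first summand has rank two and the second is stably trivial, so $w_3$ vanishes there. The Poincaré dual of $w_3(X)$ is therefore a multiple of $[B]\in H_1(X;\mathbb Z/2)$. This class is zero, because $B$ bounds a page.

On the other hand,
$$w(\mathbb{RP}^2\times\mathbb{RP}^2)=(1+a+a^2)(1+b+b^2),$$
where $a$ and $b$ are the degree one generators. Thus $w_3=a^2b+ab^2\ne0$. This proves (2).

### Existence of a splitting after one surgery

We use the existence of simplified broken Lefschetz fibrations.

**Theorem (Baykur–Morgan [BM, Theorem 1]).** *Every closed connected nonorientable 4-manifold $X$ has a surjective map $f:X\to S^2$ with connected fibers and with only Lefschetz and indefinite fold singularities, such that the following hold. The fold locus $Z$ is empty or a single circle. The map $f$ is injective on its singular set. If $Z\neq\emptyset$, all Lefschetz critical values lie on the higher genus side of $f(Z)$.*

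We first check that $Z$ is orientation-preserving. By Thom [T], the singular set of a generic map $X\to S^2$ is Poincaré dual to $w_3(X)$. Perturbing $f$ inside small balls around its Lefschetz points adds only null-homologous singular circles. Hence
$$\langle w_1(X),[Z]\rangle=\langle w_1w_3,[X]\rangle .$$
This Stiefel–Whitney number vanishes on $\mathbb{RP}^4$, where $w_3=0$. It vanishes on $\mathbb{RP}^2\times\mathbb{RP}^2$, where $(a+b)(a^2b+ab^2)=0$. These two manifolds generate the unoriented bordism group in dimension four, so it vanishes on $X$.

Write $S^2=D_-\cup D_+$, where $D_-$ is a slight enlargement of the lower genus side of $f(Z)$. If $Z$ is empty, let $D_-$ be a small disk of regular values. Put $X_\pm=f^{-1}(D_\pm)$, and let $M$ be their common boundary, a surface bundle over $S^1$.

The piece $X_+$ is $\Sigma_+\times D^2$ with 2-handles attached along vanishing cycles, where $\Sigma_+$ is a closed connected surface. By the local model of a fold, $X_-$ is $\Sigma_-\times D^2$ with a round 1-handle $R$ attached fiberwise along a closed braid of degree two. Here $\Sigma_-$ is also closed and connected. The core of $R$ is $Z$, so $R$ is orientable. If $Z$ is empty, omit $R$ and the operation (O4) below.

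Choose a small disk $\Delta_+\subset\Sigma_+$ that misses the vanishing cycles. Choose a small disk $\Delta_-\subset\Sigma_-$ that misses the projection of the attaching region of $R$, which we may take to be thin. Put
$$N_\pm=\Delta_\pm\times D^2\subset X_\pm .$$
Each $N_\pm$ meets $M$ in a neighborhood of a section of $M\to S^1$. After a small fiber-preserving isotopy, and after shrinking the disks, these two neighborhoods are disjoint.

Now exchange $N_+$ and $N_-$:
$$V_+=\overline{X_+\setminus N_+}\cup N_-,\qquad V_-=\overline{X_-\setminus N_-}\cup N_+ .$$
Then $X=V_+\cup V_-$, and the common boundary is
$$\overline{M\setminus(N_+\cup N_-)}\ \cup\ (\partial\Delta_+\times D^2)\ \cup\ (\partial\Delta_-\times D^2).$$
The fibration of $M$ and the angular coordinates on the two copies of $D^2$ define an open book $\mathcal O$ on it.

The pair $(V_+,\mathcal O)$ is obtained by (O3) from the Lefschetz fibration on $\overline{X_+\setminus N_+}$. Let $V_-'$ be $V_-$ surgered along $Z$. The pair $(V_-',\mathcal O)$ is obtained from the trivial fibration on $\overline{\Sigma_-\setminus\Delta_-}\times D^2$ by (O4) followed by (O3). By Proposition 5.1, both pairs are stably Lefschetz.

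Choose a stabilization $\mathcal O'$ of $\mathcal O$ such that $(V_+,\mathcal O')$ is Lefschetz. Stabilizations are composed of (O1) and (O2), so $(V_-',\mathcal O')$ is still stably Lefschetz. Choose a further stabilization $\mathcal O''$ such that $(V_-',\mathcal O'')$ is Lefschetz. Then $(V_+,\mathcal O'')$ is Lefschetz as well.

Hence $V_+\cup V_-'$, which is $X$ surgered along $Z$, splits. This proves (1). ∎
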